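# On the Exact Sampling of Symmetric Distributions by Local Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution on $\{0,1\}^n$ is *$d$-local* if it can be generated from uniform random bits so that each output bit reads at most $d$ of them. It is *symmetric* if the probability of a string depends only on its Hamming weight. Kane, Ostuni and Wu described the symmetric local distributions up to a small error and conjectured an exact classification. We refute their conjecture with a 7-local example and prove a classification that replaces it. Every symmetric $d$-local distribution is a mixture of product and parity distributions, plus a correction confined to the top $2^{O(d)}$ Fourier levels. The coefficients of the correction are dyadic numbers with $O(n)$ digits and have size at most $2^{-n^{\Omega(1)}}$. Conversely, every such correction occurs with constant locality as soon as one component of the mixture is uniform. It follows that (1) any $n-2^{O(d)}$ output bits are *exactly* a mixture of independent, identically distributed bits, and (2) these distributions can be learned from $2^{O(d)}/\epsilon^2$ samples for all $n$ and $\epsilon$.

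## 1 Introduction

The map $(y_1,\dots,y_n)\mapsto(y_1\oplus y_2,\,y_2\oplus y_3,\dots,y_n\oplus y_1)$ reads two input bits per output bit, yet it turns uniform bits into a uniform string of even weight [2, 3]. So local functions can enforce a global symmetric property that they cannot compute. Which other symmetric distributions can they produce?

For distributions that are uniform on their support, Kane, Ostuni and Wu [11] showed that there are only six, confirming a conjecture of Filmus, Leigh, Riazanov and Sokolov [8]. For general symmetric distributions they gave an approximate answer [12]. Up to an error that vanishes for large $n$, one obtains only mixtures of dyadic product distributions and of the uniform distributions *evens* and *odds* on the strings of even and of odd weight.

The error cannot simply be dropped: the bitwise AND of *evens* with a uniform string is not such a mixture. Kane, Ostuni and Wu therefore proposed a larger family. Draw a few independent strings, each from *evens* or *odds*, and apply the same Boolean function in every coordinate. Call a convex combination of distributions obtained in this way a *bitwise mixture*. Their *exact classification conjecture* [12, Conjecture 1.4] says the following, and additionally restricts the mixing weights:

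> For $n$ large in terms of $d$ and every $\epsilon\in(0,1)$, a $d$-local distribution within distance $\epsilon$ of a symmetric distribution is within distance $O(\epsilon)$ of a bitwise mixture.

In a bitwise mixture, any $n-1$ coordinates are a mixture of independent, identically distributed bits. We show that local functions can violate this, but only by a constant number of coordinates. We also determine the form and size of the violations.

**Notations and Terminology.** We write $[n]=\{1,\dots,n\}$ and $|x|$ for the Hamming weight, and we add bits modulo 2. *Distance* means total variation distance. For $T\subseteq[n]$ let $\chi_T(x)=(-1)^{\sum_{i\in T}x_i}$. The *Fourier coefficients* of a distribution $\mu$ are $\hat\mu(T)=\mathbb E_{x\sim\mu}\,\chi_T(x)$. The distribution is symmetric iff $\hat\mu(T)$ depends only on the *level* $k=|T|$, and we then write $\hat\mu(k)$.

For $\lambda\in[-1,1]$ let $\pi_\lambda$ be the product distribution with $\hat\pi_\lambda(k)=\lambda^k$, where $0^0=1$. Thus $\pi_0$ is uniform and $\pi_{\pm1}$ are point masses. We always assume $d\ge1$ and put
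$$G_d=2^{1-d}\mathbb Z\cap[-1,1].$$
For $\lambda\in G_d$, the distribution $\pi_\lambda$ is $d$-local.

### 1.1 Contributions of This Paper

The *first main contribution* is a de Finetti theorem without an error term.

**Theorem 1.1 (Exact de Finetti Theorem).** *Let $R=12d^2\,32^d$ and let $\mu$ be a symmetric $d$-local distribution on $\{0,1\}^n$. Then there is a $G_d$-valued function $\theta$ of at most $d$ uniform bits such that*
$$\hat\mu(k)=\mathbb E\,\theta^k\qquad\text{for all }0\le k\le n-R.$$

In other words, any $n-R$ coordinates are distributed exactly as under the mixture $\mathbb E\,\pi_\theta$. The exponential dependence of $R$ on $d$ is necessary (Remark 2.3). The theorem also gives a learning bound that [12] expected to obtain from the conjecture.

**Corollary 1.2.** *For all $d$, $n$ and $\epsilon>0$, a symmetric $d$-local distribution on $\{0,1\}^n$ can be learned to distance $\epsilon$, with probability at least $9/10$, from $2^{O(d)}/\epsilon^2$ samples.*

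The *second main contribution* is a description of the remaining $R$ levels.

**Definition 1.3.** A *parity distribution of order $d$* gives $x$ the probability $2^{-n}(1+\beta(-1)^{|x|})$. Here $\beta=\mathbb E(-1)^q$, and $q$ is a sum modulo 2 of at most $n$ Boolean functions, each reading at most $d$ uniform bits. The uniform distribution is an example.

A *basic mixture of order $d$* is the average of $2^d$ *components*. Each component is a parity distribution of order $d$ or a product $\pi_\lambda$ with $\lambda\in G_d\setminus\{0\}$.

The *defects* of a symmetric $\mu$ over a symmetric $\nu$ are the numbers $b_j=\hat\mu(n-j)-\hat\nu(n-j)$ for $0\le j\le n$.

Since $\chi_{[n]\setminus J}(x)=(-1)^{|x|}\chi_J(x)$, Fourier inversion gives
$$\mu(x)=\nu(x)+2^{-n}(-1)^{|x|}P(|x|),\qquad\text{where}\quad P(|x|)=\sum_j b_j\sum_{|J|=j}\chi_J(x).\tag{1}$$
The inner sum is a Krawtchouk polynomial of degree $j$ in $|x|$. So if $b_j=0$ for all $j\ge R$, then $P$ has degree less than $R$.

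**Theorem 1.4 (Defect Theorem).** *For every $d$ there are $c>0$ and $n_0$ such that the following holds for $n\ge n_0$. For every symmetric $d$-local $\mu$ on $\{0,1\}^n$ there is a basic mixture $\nu$ of order $d$ over which the defects of $\mu$ lie in $2^{-2dn}\mathbb Z$, vanish for $j\ge R$, and satisfy:*

1. *$|b_j|\le2^{-n^c}$ for all $j$.*
2. *If no component of $\nu$ is a parity distribution, then $|b_j|\le2^{-cn}$ for all $j$.*
3. *If all components of $\nu$ are point masses, then $\mu=\nu$.*

The *third main contribution* is a converse.

**Theorem 1.5 (Realization Theorem).** *For all integers $d,r\ge1$ and every $c>0$ there are $D$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\nu$ be a basic mixture of order $d$, let $b_0,\dots,b_{r-1}\in2^{-rn}\mathbb Z$, and let $b_j=0$ for $j\ge r$. Suppose that*

1. *some component of $\nu$ is uniform and $|b_j|\le2^{-n^c}$ for all $j$, or*
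2. *some component of $\nu$ is a product $\pi_\lambda$ with $|\lambda|<1$, and $|b_j|\le2^{-dn}$ for all $j$.*

*Then there is a symmetric $D$-local distribution whose defects over $\nu$ are exactly the $b_j$.*

The two theorems match up to dilution. Every symmetric distribution $\mu$ of constant locality has the form given in Theorem 1.4. Conversely, whenever $\mu$ has that form, $\frac12\mu+\frac12\pi_0$ has constant locality by Theorem 1.5. In particular, no fixed number of exceptional levels suffices for all localities, while the conjecture allows only one.

**Theorem 1.6.** *The exact classification conjecture is false. For every even $n\ge4$, the symmetric distribution*
$$\mu(x)=2^{-n}\Bigl(1+2^{-n/2}(-1)^{|x|}(n-2|x|)\Bigr)$$
*is 7-local and has distance at least $2^{-n/2-2}$ from every bitwise mixture. Moreover, for every $c>0$ and all large $n$, some symmetric distribution of locality $O_c(1)$ has distance at least $2^{-n^c}$ from every bitwise mixture.*

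**Overview of the Rigidity Results.** We condition on the inputs that many outputs read. By symmetry, most outputs then have nearly the same conditional mean. Two different conditional means of $d$-bit functions are separated by a gap, so most outputs have exactly the same conditional mean $\theta$. Removing a few outputs isolates some of these from all others. This makes $\hat\mu(k)$ obey the same linear recurrence as the moments of $\theta$.

**Overview of the Quantitative Results.** The top coefficients are correlations of a few outputs with the parity of all outputs. If replacing one output by $\theta$ changes such a correlation, then the local randomness of that output can flip the parity. A sunflower argument shows that many other outputs can then flip it too, independently, which makes the change tiny.

**Overview of the Constructive Results.** Some outputs are plain copies of input bits. The other outputs jointly carry a polynomial in their parity. In the Fourier coefficients, this polynomial cancels every input that fails a list of local tests. The tests force the input to name a set of $j$ coordinates, and only the complement of that set receives a contribution.

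### 1.2 Related Work

Viola [14] began the systematic study of sampling in weak models. For symmetric distributions, the results of [8, 10, 11] lead up to [12], which is the closest earlier work. Conditioning on inputs of high degree is a standard step in these papers. In [12] it is used to show that short tuples of outputs, outside a small exceptional set, are conditionally independent with a dyadic bias. Basic mixtures are essentially the approximating distributions of that paper. What is new here is the exact statement for all but $O_d(1)$ coordinates, together with the description and construction of the defects.

For arbitrary symmetric distributions, the finite de Finetti theorem of Diaconis and Freedman [5] describes $k$ coordinates up to distance $O(k/n)$.

We use several known techniques. The sunflower lemma is due to Erdős and Rado [7]. The estimate that many independent petals are unlikely to all stay inactive is the one that Akmal and Williams [1] and Tantau [13] apply to satisfaction probabilities of $k$-CNF formulas. Spreading a polynomial along the parity sampler goes back to Impagliazzo and Naor [9], and [12] observes that parity distributions are local. Multiplying each constraint by a fresh variable, so that a character sum counts solutions, is standard; see Ehrenfeucht and Karpinski [6].

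### 1.3 Structure of This Paper

Section 2 proves Theorem 1.1 and Corollary 1.2. Section 3 proves Theorem 1.4. Section 4 is independent of the previous two and proves Theorems 1.5 and 1.6. The conclusion lists the cases that remain undetermined.

## 2 Rigidity Results

In this section and the next, $\mu$ is a symmetric $d$-local distribution. Let $Y$ be the uniform input of its sampler, let $X$ be the output, and put $Z_i=(-1)^{X_i}$ and $Z_T=\prod_{i\in T}Z_i$.

### 2.1 Heavy Inputs and Regular Outputs

Let $\Delta=6d\,16^d$. An input is *heavy* if more than $\Delta$ outputs read it, and *light* otherwise. The set $H$ of heavy inputs has size at most $dn/\Delta$. Define
$$\phi_i=\mathbb E[Z_i\mid Y_H].$$
This is a $G_d$-valued function of at most $d$ heavy inputs. Two outputs $i$ and $j$ *disagree* if $\phi_i$ and $\phi_j$ are different functions.

**Lemma 2.1 (Packing Lemma).** *If there are $t$ pairwise disjoint pairs of disagreeing outputs, then $t\le n/4$.*

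*Proof.* Let the pairs be $(i_s,j_s)$ and let $V\in\{0,\pm2\}^t$ have the entries $V_s=Z_{i_s}-Z_{j_s}$. Swapping the outputs within any of the pairs preserves $\mu$. So multiplying the entries of $V$ by independent uniform signs preserves the law of $V$. Hence, for every fixed $a\in\mathbb R^t$,
$$\mathbb E\,e^{\langle a,V\rangle}=\mathbb E\prod_s\cosh(a_sV_s)\le e^{2\|a\|^2}.$$
Fix a value $h$ of $Y_H$ and let $\psi=\mathbb E[V\mid Y_H=h]$. By Jensen's inequality, the left-hand side is at least $2^{-|H|}e^{\langle a,\psi\rangle}$. Taking $a=\psi/4$ gives $\|\psi\|^2\le(8\ln2)|H|\le6|H|$. Averaging over $h$,
$$\sum_{s=1}^t\mathbb E(\phi_{i_s}-\phi_{j_s})^2\le6|H|.$$
Each difference $\phi_{i_s}-\phi_{j_s}$ is a nonzero function of at most $2d$ bits with values in $2^{1-d}\mathbb Z$. So each summand is at least $2^{-2d}\,4^{1-d}=4\cdot16^{-d}$. Therefore $t\le\frac32\,16^d\,dn/\Delta=n/4$. ∎

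Take a maximal collection of disjoint disagreeing pairs, and call the outputs that it does not cover *regular*. There are at least $n/2$ of them. By maximality they all have the same function $\phi_i$, which we call $\theta$.

Let $L_i$ be the set of light inputs read by output $i$. Its *neighbourhood* is
$$N(i)=\{i\}\cup\{j: L_i\cap L_j\ne\emptyset\}.$$
Then $j\in N(i)$ iff $i\in N(j)$. With $K=d\Delta$ we have $|N(i)|\le K$ and $R=2^{d+1}K$.

**Lemma 2.2 (Replacement Lemma).** *If $i$ is regular and $\Phi$ is a function of the inputs outside $L_i$, then $\mathbb E[Z_i\Phi]=\mathbb E[\theta\Phi]$.*

*Proof.* Output $i$ reads only $L_i$ and heavy inputs. Averaging $Z_i$ over the inputs in $L_i$ therefore gives $\phi_i=\theta$. ∎

### 2.2 Proof of the Exact de Finetti Theorem

*Proof of Theorem 1.1.* The claim is trivial for $n\le R$, so let $n>R$. Let $\Gamma$ be the set of values of $\theta$ and let $g=|\Gamma|\le2^d$. Since $n/(2K)\ge g$, we can greedily choose regular outputs $i_1,\dots,i_g$, none of which lies in the neighbourhood of another.

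For each $k$ with $0\le k\le n-gK$, choose a set $T$ of $k$ outputs outside all of $N(i_1),\dots,N(i_g)$. Since $\theta$ reads only heavy inputs, we can apply Lemma 2.2 repeatedly and obtain
$$\hat\mu(k+s)=\mathbb E[Z_{i_1}\cdots Z_{i_s}Z_T]=\mathbb E[\theta^sZ_T]\qquad(0\le s\le g).\tag{2}$$
For $k=0$ this says that $\hat\mu(s)=\mathbb E\,\theta^s$ for $s\le g$.

Let $Q(z)=\prod_{\lambda\in\Gamma}(z-\lambda)=\sum_{s=0}^gq_sz^s$. Then $Q(\theta)=0$, so (2) yields
$$\sum_{s=0}^gq_s\,\hat\mu(k+s)=0\qquad(0\le k\le n-gK).$$
The moments $\mathbb E\,\theta^k$ satisfy the same recurrence, and $q_g=1$. By induction, $\hat\mu(k)=\mathbb E\,\theta^k$ for all $k\le n-gK+g$. This range includes all $k\le n-R$. ∎

**Remark 2.3.** Theorem 1.1 fails for every $R<2^d-1$. For $n=2^d$, the uniform distribution on the strings of weight 1 is $d$-local. It has $\hat\mu(2)=1-4/n<(1-2/n)^2=\hat\mu(1)^2$, which is impossible for moments.

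#### Application: Learning at Every Accuracy

We use the minimum distance estimate of Yatracos [15] in the following form [4, Chapters 4 and 6]. Let $\mathcal D$ be a class of distributions on a finite set whose probability functions lie in a real vector space of dimension $m$. Then the sets $\{x:\mu(x)>\mu'(x)\}$ for $\mu,\mu'\in\mathcal D$ have VC dimension at most $m$. Consequently, from $M$ samples of any $\mu\in\mathcal D$, the estimate has expected distance $O(\sqrt{m/M})$ from $\mu$.

*Proof of Corollary 1.2.* By Theorem 1.1 and (1), every symmetric $d$-local distribution lies in the span of the $\pi_\lambda$ with $\lambda\in G_d$ and the functions $(-1)^{|x|}|x|^j$ with $j<R$. This space has dimension at most $2^d+1+R=2^{O(d)}$. Markov's inequality finishes the proof. ∎

## 3 Quantitative Results

We keep the notation of Section 2. In this section $n$ is large, and all implied constants depend only on $d$. Let $W=Z_1\cdots Z_n$. Then $\hat\mu(n-j)=\mathbb E[WZ_A]$ for *every* set $A$ of $j$ outputs, and we are free to choose a convenient one.

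### 3.1 Replacement in the Presence of the Parity

Lemma 2.2 does not apply to $\mathbb E[WZ_A]$, because $W$ involves all outputs. We show that it still holds approximately. A *sunflower* is a family of sets any two of which have the same intersection, its *core*.

**Fact 3.1 (Sunflower Lemma, [7]).** *Every family of more than $\ell!\,(p-1)^\ell$ distinct sets of size $\ell$ contains a sunflower with $p$ members.*

**Lemma 3.2 (Approximate Replacement Lemma).** *For $0\le j\le R+2^d$ we have*
$$\bigl|\hat\mu(n-j)-\mathbb E[W\theta^j]\bigr|\le2^{-n^{\Omega(1)}}.$$

*Proof.* Greedily choose a set $S$ of at least $n/(2K^2)$ regular outputs with pairwise disjoint neighbourhoods. The sets $L_i$ for $i\in S$ are pairwise disjoint, and only outputs in $N(i)$ read $L_i$. Let $Y'$ consist of all inputs outside these sets. It includes the heavy inputs. For $i\in S$ put
$$p_i=\mathbb E[Z_{N(i)}\mid Y'],\qquad p_i'=\mathbb E[Z_{N(i)}Z_i\mid Y'].$$
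Given $Y'$, the outputs in different neighbourhoods are independent, and all remaining outputs are fixed. So for $A\subseteq S$ with $|A|=j$,
$$\Bigl|\mathbb E[WZ_A-W\theta^j\mid Y']\Bigr|=\Bigl|\prod_{i\in A}p_i'-\prod_{i\in A}\theta p_i\Bigr|\cdot\prod_{i\in S\setminus A}|p_i|.\tag{3}$$

For a given value of $Y'$, call $i$ *active* if $|p_i|<1$.

- If $i$ is active, then $|p_i|\le1-2^{1-d}$, because $p_i$ is an average of at most $2^d$ signs.
- If $i$ is not active, then $Z_{N(i)}$ is constant given $Y'$. As $i$ is regular, this gives $p_i'=\theta p_i$.

Hence (3) vanishes unless some member of $A$ is active.

Whether $i$ is active depends on a set $F_i$ of at most $dK$ bits of $Y'$. Pad each $F_i$ with private dummy elements to size $dK+1$ and apply Fact 3.1. We obtain $n^{\Omega(1)}$ indices whose sets $F_i$ form a sunflower with some core $C$. For each of these indices, record the set of assignments to $C$ under which it is active with positive probability. There are $O(1)$ possible records. So some set $S'$ of $n^{\Omega(1)}$ indices shares one record $\mathcal A$. Choose $A\subseteq S'$.

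Now condition on $Y_C$. If $Y_C\notin\mathcal A$, no member of $A$ is active and (3) vanishes. If $Y_C\in\mathcal A$, the members of $S'\setminus A$ are active independently, each with probability at least $2^{-dK}$. The first factor on the right of (3) is at most 2. So the expectation of (3) is at most
$$2\bigl(1-2^{1-d}\,2^{-dK}\bigr)^{|S'|-j}\le2^{-n^{\Omega(1)}}.\qquad∎$$

### 3.2 Proof of the Defect Theorem

*Proof of Theorem 1.4.* Let $H_0$ be a set of at most $d$ inputs that determines $\theta$. For each assignment $\sigma$ to $H_0$ we define a component.

- If $\theta(\sigma)\ne0$, it is $\pi_{\theta(\sigma)}$.
- If $\theta(\sigma)=0$, it is the parity distribution with $\beta=\mathbb E[W\mid Y_{H_0}=\sigma]$. This has order $d$, as witnessed by the restriction of $X_1+\dots+X_n$ to $\sigma$.

Let $\nu$ be the average of these components, each repeated $2^{d-|H_0|}$ times. Put $w_\lambda=\Pr[\theta=\lambda]$ and $v_\lambda=\mathbb E[W\cdot1_{\theta=\lambda}]$. Then
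$$\hat\nu(k)=\mathbb E\,\theta^k\quad(k<n),\qquad\hat\nu(n)=\mathbb E\,\theta^n+v_0.$$
Theorem 1.1 gives $b_j=0$ for $j\ge R$. The coefficients of $\mu$ and of each component lie in $2^{-dn}\mathbb Z$, since each is an average of signs over at most $dn$ bits. So $b_j\in2^{-dn-d}\mathbb Z\subseteq2^{-2dn}\mathbb Z$.

*Item 1.* Let $0\le j\le R+2^d$. For $\lambda=\pm1$ we have $\lambda^{n-j}=\lambda^n\lambda^j$. For all other $\lambda\in G_d$ we have $|\lambda|^{n-j}\le2^{-\Omega(n)}$. Define
$$c_\lambda=v_\lambda-w_\lambda\lambda^n\quad(\lambda=\pm1),\qquad c_\lambda=v_\lambda\quad(0<|\lambda|<1).$$
Since $\mathbb E[W\theta^j]=\sum_\lambda v_\lambda\lambda^j$, Lemma 3.2 gives
$$\Bigl|b_j-\sum_{\lambda\in G_d\setminus\{0\}}c_\lambda\lambda^j\Bigr|\le2^{-n^{\Omega(1)}}.\tag{4}$$
This includes $j=0$, where the term $v_0$ cancels against the same term in $\hat\nu(n)$.

For the $2^d$ indices $j=R,\dots,R+2^d-1$ we know that $b_j=0$. The matrix $(\lambda^j)$, taken over these $j$ and the $2^d$ nonzero $\lambda\in G_d$, is a Vandermonde matrix times an invertible diagonal matrix. It depends only on $d$. So (4) forces $|c_\lambda|\le2^{-n^{\Omega(1)}}$ for all $\lambda$. Substituting this into (4) for $j<R$ proves item 1.

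*Items 2 and 3.* Suppose that $\theta$ is never 0. Let $m=\lfloor n/2\rfloor$. Write $\mu_w$ and $\nu_w$ for the probability of a single string of weight $w$, and let $\eta=\max_{0\le s\le R}\nu_{m+s}$. For $\lambda\in G_d\setminus\{0\}$ and $m\le|x|\le m+R$,
$$\pi_\lambda(x)=2^{-n}(1+\lambda)^{n-|x|}(1-\lambda)^{|x|}\le2^{-n}\,2^{2R+1}(1-\lambda^2)^{m-R}.$$
Thus $\eta\le2^{-n-\Omega(n)}$, and $\eta=0$ in the situation of item 3.

The polynomial $P$ in (1) has degree less than $R$, so its $R$-th finite difference vanishes. By (1), this means
$$\sum_{s=0}^R\binom Rs\mu_{m+s}=\sum_{s=0}^R\binom Rs\nu_{m+s}.$$
All terms are nonnegative, so $\mu_{m+s}\le2^R\eta$. Hence $|P(m+s)|\le2^{n+R}\eta$ for $0\le s\le R$. Lagrange interpolation gives $|P(w)|\le n^{O(1)}2^n\eta$ for all $0\le w\le n$.

Finally, for $|J|=j$, the defect $b_j$ is the average of $P(|x|)\chi_J(x)$ over uniform $x$. So $|b_j|\le n^{O(1)}2^n\eta$, which proves both items. ∎

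## 4 Constructive Results

Fix $d$, $r$ and $c$ as in Theorem 1.5. Implied constants now depend only on these three numbers, $n$ is large, and *local* means $O(1)$-local. An average of $2^t$ local distributions is local for constant $t$, since $t$ shared input bits can select one of them.

A *sparse polynomial* is a sum modulo 2 of $O(n)$ Boolean functions of $O(1)$ variables each. A *sparse formula* is a conjunction of $O(n)$ constraints on $O(1)$ variables each. We write $\mathbf 1[E]\in\{0,1\}$ for the truth value of $E$.

### 4.1 Carrying a Polynomial in the Parity

**Lemma 4.1 (Carrier Lemma).** *Let $B\subseteq[n]$ have size $\Omega(n)$. Let $q$ be a sparse polynomial in uniform bits, among which there is a bit $u_i$ for each $i\notin B$. Then there is a local distribution $\kappa$ with*
$$\hat\kappa(T)=\mathbb E\,(-1)^{q+\sum_{i\in T\setminus B}u_i}\qquad\text{for }T\supseteq B,$$
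*and $\hat\kappa(T)=0$ for all other nonempty $T$.*

*Proof.* Group the summands so that $q=\sum_{i\in B}q_i$, where each $q_i$ reads $O(1)$ bits. Order $B$ cyclically, write $i^+$ for the successor of $i$, and take fresh bits $y_i$ for $i\in B$. Output
$$X_i=y_i+y_{i^+}+q_i\quad(i\in B),\qquad X_i=u_i\quad(i\notin B).$$
Consider $\sum_{i\in T}X_i$ for a nonempty $T$. If $T$ contains some but not all of $B$, then some $y_i$ occurs exactly once, so the sum is uniform. If $T$ misses $B$, the sum consists of distinct bits $u_i$ and is again uniform. If $T\supseteq B$, all $y_i$ cancel and we get the stated value. ∎

The case $B=[n]$ shows that parity distributions of order $d$ are local.

### 4.2 Pointers and Prescribed Probabilities

We need to name a position with few bits, in a way that can be tested locally. Fix an integer $k>1/c$ and put
$$N=\lceil(rn+1)^{1/k}\rceil,\qquad s=k(N-1).$$
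Then $N^k=O(n)$ and $s=o(n^c)$.

A *pointer* consists of $k$ groups of $N-1$ bits, so of $s$ bits in total. It is *valid* if each group has the form $1^a0^{N-1-a}$. The $k$ numbers $a$ are then the base-$N$ digits of its *value*. Pointers have three properties.

- Each value in $\{0,\dots,N^k-1\}$ has exactly one valid encoding.
- Validity is a conjunction of at most $s$ constraints on two bits each.
- For a fixed $i$, at most $2k$ bits of a valid pointer $\alpha$ determine whether $\alpha<i$, $\alpha=i$ or $\alpha>i$. Indeed, two bits of a group suffice to compare its digit with the corresponding digit of $i$.

Below, such comparisons denote fixed functions of these few bits. Their values on invalid pointers will not matter.

**Lemma 4.2 (Prescription Lemma).** *For every $p\in2^{-rn}\mathbb Z$ with $0\le p\le2^{-s}$, some sparse formula is satisfied with probability exactly $p$.*

*Proof.* Write $p=\sum_{t\in E}2^{-s-t}$ with $E\subseteq\{0,\dots,rn\}$. Take a pointer $\tau$ and bits $v_1,\dots,v_{rn}$. Require that

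- $\tau$ is valid,
- $\tau\ne t$ for each $t\in\{0,\dots,N^k-1\}\setminus E$, and
- for each $i\in[rn]$, if $\tau\ge i$ then $v_i=0$.

Each $t\in E$ contributes exactly $2^{-s}2^{-t}$ to the probability of satisfying these constraints. ∎

### 4.3 Proof of the Realization Theorem

For $0\le j<r$, split $[n]$ into intervals $B_{j,0},\dots,B_{j,j}$ of length at least $\lfloor n/(j+1)\rfloor$. Every set of size $j$ misses one of them. Let $\mathcal J_{j,l}$ be the family of $j$-element sets for which $B_{j,l}$ is the first interval missed. For each $j$, these families partition the $j$-element subsets of $[n]$.

**Lemma 4.3 (Single Level Lemma).** *Let $0\le l\le j<r$ and let $e\in2^{-rn}\mathbb Z$ with $|e|\le2^{-rs}$. Then there is a local distribution whose Fourier coefficient is $e$ at $[n]\setminus J$ for all $J\in\mathcal J_{j,l}$, and is 0 at all other nonempty sets.*

*Proof.* Let $B=B_{j,l}$ and take pointers $\alpha_1,\dots,\alpha_j$. Let $\Psi$ be the conjunction of the following constraints.

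1. All pointers are valid and have values in $[n]$.
2. For all $i\in[n]$ and $t<j$: if $\alpha_t=i$, then $\alpha_{t+1}>i$.
3. No pointer lies in $B$, and each of $B_{j,0},\dots,B_{j,l-1}$ contains a pointer. This is one constraint on $O(1)$ bits, since it only compares the pointers with the ends of the intervals.
4. On separate variables, the formula of Lemma 4.2 for $p=2^{js}|e|$. Note that $p\le2^{-s}$ because $j<r$.

The formula $\Psi$ is sparse. It forces the pointers to list a member of $\mathcal J_{j,l}$ in increasing order. For each $J\in\mathcal J_{j,l}$, the probability that $\Psi$ holds and the pointers list $J$ is $2^{-js}p=|e|$.

Choose $\delta\in\{0,1\}$ with $e=(-1)^\delta|e|$. Take a fresh bit $z_C$ for each constraint $C$ of $\Psi$ and a fresh bit $u_i$ for each $i\notin B$. Apply Lemma 4.1 to the sparse polynomial
$$q=\delta+\sum_Cz_C\,\mathbf 1[C\text{ fails}]+\sum_{i\notin B}u_i\Bigl(1+\sum_{t=1}^j\mathbf 1[\alpha_t=i]\Bigr).$$
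Among nonempty sets, only those of the form $T=[n]\setminus J$ with $J\cap B=\emptyset$ can have a nonzero coefficient. For these,
$$q+\sum_{i\in T\setminus B}u_i=\delta+\sum_Cz_C\,\mathbf 1[C\text{ fails}]+\sum_{i\notin B}u_i\Bigl(\mathbf 1[i\in J]+\sum_{t=1}^j\mathbf 1[\alpha_t=i]\Bigr).$$
Average the corresponding sign over the bits $z_C$ and $u_i$. The result is 0 unless all their multipliers vanish, and then it is $(-1)^\delta$. The multipliers all vanish exactly when $\Psi$ holds and the pointers list $J$. So the coefficient is $e$ for $J\in\mathcal J_{j,l}$ and 0 otherwise. ∎

*Proof of Theorem 1.5.* In both cases we replace one component of $\nu$ by a local distribution whose defects over that component are $2^db_j$. All other components are local, so this proves the theorem.

*Case 1.* Choose a constant $t$ with $2^t\ge r^2$. For every pair $l\le j<r$, apply Lemma 4.3 with $e=2^{t+d}b_j$. This is allowed for large $n$, because $|e|\le2^{t+d-n^c}$ and $s=o(n^c)$. Add copies of the uniform distribution until there are $2^t$ distributions, and average them. The result is local. It has coefficient $2^db_j$ at every set of size $n-j$ for $j<r$, and coefficient 0 at all other nonempty sets. We use it in place of the uniform component.

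*Case 2.* Let $\pi_\lambda$ be a component with $|\lambda|<1$, and let $\rho=2^{1-d}$. Then $|\lambda|\le1-\rho$. Consider the channel that keeps a sign $Z$ with probability $\rho$ and otherwise outputs $+1$ or $-1$, with overall probabilities $(1-\rho+\lambda)/2$ and $(1-\rho-\lambda)/2$. These three probabilities are nonnegative multiples of $2^{-d}$, so the channel needs only $d$ fresh bits. Its output has conditional mean $\rho Z+\lambda$.

Applying the channel independently in every coordinate turns a symmetric local $\kappa$ into a symmetric local $\kappa'$ with
$$\hat\kappa'(m)=\sum_{l=0}^m\binom ml\lambda^{m-l}\rho^l\,\hat\kappa(l).\tag{5}$$
Define
$$e(m)=\rho^{-m}\sum_{l=0}^m\binom ml(-\lambda)^{m-l}\,2^db_{n-l}.$$
Only terms with $l>n-r$ contribute. Hence $e(m)=0$ for $m\le n-r$. For large $n$ and all $m$, we also have $e(m)\in2^{-2rn}\mathbb Z$ and
$$|e(m)|\le2^{(d-1)n}\cdot rn^r\cdot2^{d-dn}\le2^{-\sqrt n}.$$
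Apply Case 1 to the uniform distribution, with $2r$ in place of $r$ and with $c=1/2$. It provides a symmetric local $\kappa$ with $\hat\kappa(m)=e(m)$ for all $m\ge1$. Binomial inversion in (5) gives $\hat\kappa'(m)=\lambda^m+2^db_{n-m}$. We use $\kappa'$ in place of $\pi_\lambda$. ∎

#### Application: The Exact Classification Conjecture Fails

**Lemma 4.4.** *Let $n\ge4$ and let $\mu$ be symmetric with $\hat\mu(2)=0$. Then $\mu$ has distance at least $|\hat\mu(n-1)|/4$ from every bitwise mixture.*

*Proof.* Any $n-1$ coordinates of *evens* or *odds* are independent and uniform. So for a bitwise mixture $\nu$ there is a random $\lambda\in[-1,1]$ with $\hat\nu(m)=\mathbb E\lambda^m$ for all $m\le n-1$. In particular, $|\hat\nu(n-1)|\le\hat\nu(2)$. If $\mu$ and $\nu$ have distance $\delta$, their coefficients differ by at most $2\delta$. Hence $|\hat\mu(n-1)|\le\hat\nu(2)+2\delta\le4\delta$. ∎

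*Proof of Theorem 1.6.* Let $n=2h$. The inputs are one selector bit, bits $u_i,y_i,z_i$ for $i\in[h]$, and bits $w_2,\dots,w_h$. Set $w_1=1$, $w_{h+1}=0$ and $y_{h+1}=y_1$, and define
$$t_i=y_i+y_{i+1}+u_i(1+w_i+w_{i+1})+z_i(1+w_i)w_{i+1}.$$
Depending on the selector bit, output $(u,t)$ or $(t,u)$. Each output reads at most seven inputs.

Fix the selector bit. As in Lemma 4.1, a nonempty set has coefficient 0 unless it contains the whole $t$-half. Suppose it does, and that it omits the positions $J\subseteq[h]$ of the $u$-half. The sum of its outputs is then
$$\sum_iu_i\bigl(\mathbf 1[i\in J]+w_i+w_{i+1}\bigr)+\sum_iz_i(1+w_i)w_{i+1}.$$
Averaging over $z$ leaves only the strings $w=1^a0^{h+1-a}$ with $a\in[h]$. Averaging over $u$ then forces $J=\{a\}$. So the coefficient is $2^{1-h}$ if $|J|=1$ and is 0 otherwise.

Averaging over the selector bit, every set of size $n-1$ has coefficient $2^{-h}$, and every other nonempty set has coefficient 0. By (1), this is the stated distribution. Lemma 4.4 gives the distance bound. The distribution is within distance $\epsilon$ of a symmetric one for every $\epsilon>0$. Fixing a large even $n$ and letting $\epsilon\to0$ therefore contradicts the conjecture.

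For the last claim we may assume $c<1$. Apply Case 1 of Theorem 1.5 to the uniform distribution with $r=2$, exponent $c/2$, $b_0=0$ and $b_1=2^{-\lceil n^{c/2}\rceil}$. By Lemma 4.4, the resulting distribution has distance at least $b_1/4\ge2^{-n^c}$ from every bitwise mixture when $n$ is large. ∎

## 5 Conclusion and Outlook

Exactly symmetric local distributions are mixtures of products on all but a constant number of Fourier levels. On those levels they can carry arbitrary dyadic corrections with $O(n)$ digits and of size $2^{-n^{\Omega(1)}}$. Apart from the parity term, they can carry nothing larger.

Our necessary and sufficient conditions coincide when the basic mixture has a uniform component, but they do not settle every other case. For mixtures of biased products we determine the scale $2^{-\Theta(n)}$ of the possible defects and not the constant in the exponent. If every component is a point mass or a nonuniform parity distribution, Theorem 1.5 does not apply directly. Some further restriction is needed there: adding any nonzero defect $b_1$, and no other, to *evens* produces negative probabilities.

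### Outlook: Other Versions

**The Robust Version.** By Theorem 1.6, a bound of $O(\epsilon)$ on the distance to bitwise mixtures needs an additive term, and no term of the form $2^{-\Omega(n)}$ works for all constant localities. For $\epsilon=0$, Theorem 1.4 and (1) show that $2^{-n^{\Omega_d(1)}}$ suffices. We have not treated samplers that are only approximately symmetric.

**The Large-$n$ Version.** Remark 2.3 uses $n=2^d$. For fixed $d$ and $n\to\infty$, the largest possible number of exceptional levels is at most $2^{O(d)}$ by Theorem 1.1, and it is unbounded in $d$ by Theorem 1.5. Its true growth is open.
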